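# Short proofs, with optimal rates, for choosing $k$ items under pairwise independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Hu, Kehne and Levin gave a $(1-O(k^{-1/5}))$-competitive prophet inequality and a $(1-O(k^{-1/5}))$-selectable online contention resolution scheme for the uniform matroid of rank $k$, assuming only pairwise independence. We give a self-contained proof of each statement in about half a page. The simpler proofs also give better guarantees: $1-O(\sqrt{\log k/k})$ and $1-O(k^{-1/3})$, respectively. We show that both rates are optimal.

## 1. Setting and results

Items $1,\dots,n$ arrive one at a time. Each must be accepted or rejected on arrival, and at most $k$ may be accepted. The order is chosen by an *almighty adversary*, who sees the whole input and all of the algorithm's coins.

**Prophet inequalities.** Item $i$ has a value $W_i\ge0$ of finite mean, revealed on arrival. The values are pairwise independent and their distribution is known. Let $\mathrm{OPT}$ be the expected sum of the $k$ largest values. An algorithm is *$c$-competitive* if its expected total value is at least $c\cdot\mathrm{OPT}$.

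**Contention resolution.** A random set $R$ of *active* items has a known distribution. The events $\{i\in R\}$ are pairwise independent, and $\mathbb E|R|\le k$. We ignore items that are never active.

A *greedy scheme* [FSZ] draws, independently of $R$, a nonempty down-closed family $\mathcal F$ of sets of size at most $k$. It accepts an active item whenever the accepted set stays in $\mathcal F$. Call $i\in R$ *safe in $R$* if
$$I\cup\{i\}\in\mathcal F\quad\text{for every } I\in\mathcal F \text{ with } I\subseteq R .$$
A safe item is accepted in every arrival order. The scheme is *$c$-selectable* if $\Pr[i\text{ is safe in }R\mid i\in R]\ge c$ for all $i$. This is the definition used in [GHKL].

### Previous results

Caragiannis, Gravin, Lu and Wang [CGLW] introduced pairwise-independent prophet inequalities for $k=1$. Abdallah and Wajc [AW] recently improved the bounds for that case. Dughmi, Kalayci and Patel [DKP] obtained constant factors for matroids with the partition property, which include uniform matroids.

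To my knowledge, the only previous guarantees that tend to $1$ are those of the following theorem.

> **Theorem** (Gupta, Hu, Kehne and Levin [GHKL, Theorems 1.1 and 3.1]). Under pairwise independence, the uniform matroid of rank $k$ admits
>
> (a) a $(1-O(k^{-1/5}))$-competitive prophet inequality;
>
> (b) a $(1-O(k^{-1/5}))$-selectable greedy scheme;
>
> (c) an offline scheme that accepts each item with probability $1-O(k^{-1/3})$, given that it is active.

Their results for other matroid classes and for a single item are separate theorems, which we do not treat.

Under full independence, the optimal competitive ratio is $1-\Theta(k^{-1/2})$ [HKS, Ala, AKW]. The optimal selectability against an almighty adversary is then $1-\Theta(\sqrt{\log k/k})$ [HKS, DW].

### What is new

We give short direct proofs of the following two statements.

**Theorem 1.** *Let $L=1+\lceil\log_2k\rceil$. There is a $(1-3\sqrt{L/k})$-competitive algorithm against the almighty adversary. It needs only the marginal distributions of the values.*

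**Theorem 2.** *There is a $(1-4\lceil k^{2/3}\rceil/k)$-selectable greedy scheme.*

Theorem 1 strengthens (a). Theorem 2 strengthens (b), and running its scheme in any order gives (c). The proofs, in Sections 2 and 3, are independent of each other. Section 4 compares them with the earlier proof. Section 5, which is not needed for either theorem, shows that both rates are optimal.

We use throughout that if $N$ counts how many of some pairwise-independent events occur, then
$$\operatorname{Var}N\le\mathbb EN, \tag{1}$$
because the variances of the indicators add.

## 2. Proof of Theorem 1

We split the values into bands whose expected sizes double. Each band gets a quota equal to its expected size plus a fixed slack.

Assume $n>k$ and $3\sqrt{L/k}<1$, since otherwise the theorem is trivial. Put $s=\lceil\sqrt{k/L}\,\rceil$ and $K=k-Ls$. Then $Ls\le2\sqrt{kL}<k$, so $K\ge1$.

**Ranks.** Let $m(t)=\sum_i\Pr[W_i>t]$, and give item $i$ the *rank* $r_i=m(W_i)$. If the distributions have atoms, break ties by adding $U_i\,a(W_i)$ to $r_i$. Here $a(t)=\sum_j\Pr[W_j=t]$, and the $U_i$ are fresh independent uniform variables on $[0,1]$.

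The ranks are pairwise independent, and $r_i<m(t)$ implies $W_i>t$. For a uniformly random index $J$, the variable $r_J/n$ is uniform on $[0,1]$: it is the usual randomized probability integral transform of $-W_J$. Hence
$$\sum_i\Pr[r_i<u]=u\qquad(0\le u\le n). \tag{2}$$

**Algorithm.** Let $u_0=0$ and $u_j=\min(2^{j-1},K)$ for $1\le j\le L$, so that $u_L=K$. Band $j$ is the interval $[u_{j-1},u_j)$, of length $\mu_j$.

> For each $j$, accept the first $\mu_j+s$ items whose rank lies in band $j$. Reject all other items.

The quotas sum to $K+Ls=k$.

**Claim.** *For $0\le u\le K$, the expected number of rejected items of rank less than $u$ is at most $u/s$.*

*Proof.* Suppose $u\le1$. An item $i$ with $r_i<u$ is rejected only if more than $s$ other items lie in band $1=[0,1)$. Given $r_i<u$, the expected number of such items is at most $1$, by pairwise independence and (2). By Markov's inequality, $i$ is rejected with conditional probability at most $1/s$. Now sum over $i$ using (2).

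Suppose $u>1$. The number $N_j$ of items in band $j$ has mean $\mu_j$. In every order, exactly $(N_j-\mu_j-s)^+$ of them are rejected. Since $(z-s)^+\le z^2/(4s)$ for all real $z$, inequality (1) gives
$$\mathbb E(N_j-\mu_j-s)^+\le \frac{\mu_j}{4s}.$$
The bands that meet $[0,u)$ have total length at most $2u$, and summing over them proves the claim. ∎

Fix $t\ge0$ and apply the claim with $u=\min(m(t),K)$. The expected number of accepted items of value greater than $t$ is at least
$$\Bigl(1-\frac1s\Bigr)\min(m(t),K)\ \ge\ \Bigl(1-\frac1s\Bigr)\frac Kk\,\min(m(t),k).$$
Among the $k$ largest values, the expected number greater than $t$ is at most $\min(m(t),k)$. Integrating both counts over $t\ge 0$ shows that the competitive ratio is at least
$$\Bigl(1-\frac1s\Bigr)\frac Kk\ \ge\ 1-\frac1s-\frac{Ls}k\ \ge\ 1-3\sqrt{L/k}.\qquad∎$$

## 3. Proof of Theorem 2

Put $s=\lceil k^{2/3}\rceil$ and $\varepsilon=s/k$, so that $k/s^2\le\varepsilon$. Assume $\varepsilon<1/4$, since otherwise the theorem is trivial.

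**Scheme.** Let $T$ contain each item independently with probability $1-2\varepsilon$, and put $Q=R\cap T$. The events $\{i\in Q\}$ are pairwise independent, and $\mathbb E|Q|\le k-2s$. Let $A$ be the event $|Q|>k-s$. By (1) and Chebyshev's inequality,
$$\Pr[A]\le k/s^2\le\varepsilon .$$
We reserve $s$ places for the deterministic set of items
$$B=\{i:\ \Pr[A\mid i\in Q]>2\varepsilon\}.$$
That is, we take
$$\mathcal F=\{I\subseteq T:\ |I\setminus B|\le k-s,\ \ |I\cap B|\le s\}.$$

**Analysis.** Let $\mu=\mathbb E|Q\cap B|$. By the definition of $B$, the Cauchy–Schwarz inequality and (1),
$$\varepsilon\mu\ \le\ \sum_{i\in B}\Pr[i\in Q]\bigl(\Pr[A\mid i\in Q]-\Pr[A]\bigr)\ =\ \operatorname{Cov}\bigl(|Q\cap B|,\mathbf 1_A\bigr)\ \le\ \sqrt{\mu\varepsilon}. \tag{3}$$
Thus $\mu\le1/\varepsilon$.

Now condition on $i\in Q$.

- If $i\notin B$, then $i$ is safe unless $A$ occurs. This has conditional probability at most $2\varepsilon$.
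- If $i\in B$, then $i$ is safe unless $Q$ contains at least $s$ other items of $B$. By pairwise independence and Markov's inequality, this has conditional probability at most $\mu/s\le k/s^2\le\varepsilon$.

Since $\Pr[i\in Q\mid i\in R]=1-2\varepsilon$, the selectability is at least $(1-2\varepsilon)^2\ge1-4\varepsilon$. ∎

## 4. Comparison with the earlier proof

The proof in [GHKL] has five parts:

1. A lemma bounding $\sum_i\Pr[|R|\ge k,\ i\in R]$, proved by applying Chebyshev's inequality at every level of the tail and summing the resulting series.
2. A scheme with two buckets, for good and bad items, analysed by optimizing three parameters.
3. Independent thinning, as in [FSZ].
4. A reduction from prophet inequalities to contention resolution, using each item's probability of being in the optimum.
5. For the offline bound (c), a separate recursive ordering of the items.

**Theorem 1 uses none of these parts.** It needs no contention resolution scheme, no division into good and bad items, and no information about the joint distribution.

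**Theorem 2 keeps the two buckets and the thinning**, which are taken from [GHKL]. The single line (3) replaces the tail lemma, only one parameter remains, and the offline construction becomes unnecessary. The gain comes from subtracting $\Pr[A]$ and summing only over $B$. With our parameters, the earlier lemma gives only $\mu=O(\varepsilon^{-3})=O(k)$, whereas (3) gives $\mu\le k^{1/3}$. As in [GHKL], the set $B$ depends on the joint distribution.

Avoiding part 4 has a further benefit. That reduction [GHKL, Section 2.3] treats the acceptance of an active item as independent of its value, which can fail under pairwise independence. For example, let $k=2$, let $W_1,W_2$ be independent fair bits, and let $W_3=1+\mathbf 1[W_1=W_2]$. These values are pairwise independent. Call positive items active, and accept the first two active items in the order $1,2,3$. Item 3 is then accepted with probability $1$ given $W_3=1$, but with probability $1/2$ given $W_3=2$. Section 2 needs no such step.

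**Other credits.** Leaving slack below the capacity goes back to [HKS]. Dedicated budgets for value levels appear in robust secretary algorithms [BGSZ]. The bound on expected overflow is a weak form of Scarf's inequality [Sca]. The conditional use of Markov's inequality is as in [GHKL], and (3) is a form of Bessel's inequality.

## 5. Both rates are optimal

**Theorem 3.** *Under pairwise independence:*

*(i) For every $k$, there is an instance on which every $c$-selectable greedy scheme has $c\le1-\frac1{16}k^{-1/3}$.*

*(ii) For every large $k$, there is an instance on which every online algorithm has competitive ratio at most $1-\Omega(\sqrt{\log k/k})$. This holds even if the order is fixed and the algorithm knows both the order and the joint distribution.*

Both parts use a version of a standard symmetric construction (compare [GHKL, Appendix A] and [AW, Lemma 2.5]).

**Lemma 4.** *Take disjoint blocks of $2m_j$ items and random integers $\delta_j\in[-m_j,m_j]$ with*
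$$\mathbb E\delta_j=0,\qquad \mathbb E\delta_j^2=m_j/2,\qquad \mathbb E\delta_j\delta_l=0\quad(j\ne l).$$
*Given these integers, activate a uniformly random set of $m_j+\delta_j$ items in block $j$, independently across blocks. Then the items are active pairwise independently, each with probability $1/2$.*

*Proof.* An item of block $j$ is active with probability $\mathbb E(m_j+\delta_j)/(2m_j)=1/2$. Two items of block $j$ are both active with probability
$$\frac{\mathbb E[(m_j+\delta_j)(m_j+\delta_j-1)]}{2m_j(2m_j-1)}=\frac{m_j^2-m_j/2}{2m_j(2m_j-1)}=\frac14 .$$
For items in blocks $j\neq l$, the probability is $\mathbb E[(m_j+\delta_j)(m_l+\delta_l)]/(4m_jm_l)=1/4$. ∎

### Proof of (i)

Let $D=\lceil k^{2/3}\rceil\le k$ and $p=k/(2D^2)\le1/2$. Apply Lemma 4 to one block of $2k$ items. Let $\delta$ equal $D$ or $-D$ with probability $p/2$ each, and $0$ otherwise. Then $\mathbb E|R|=k$.

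For a family $\mathcal F$ and a set $S$, let $G(S)$ be the set of items that are safe in $S$. Adding safe items one at a time shows that $I\cup G(S)\in\mathcal F$ whenever $I\in\mathcal F$ and $I\subseteq S$. In particular, $G(S)\in\mathcal F$ for every $S$. For $S'\subseteq S$ we therefore have $G(S')\cup G(S)\in\mathcal F$, and so
$$|G(S')|+|G(S)\setminus S'|\le k. \tag{4}$$

Let $S$ be a uniformly random set of $k+D$ items and $S'$ a uniformly random $k$-subset of $S$, both chosen independently of $\mathcal F$. Put
$$\alpha=\frac{\mathbb E|G(S')|}{k},\qquad \beta=\frac{\mathbb E|G(S)|}{k+D}.$$
Taking expectations in (4) gives $\alpha k+\beta D\le k$.

In a $c$-selectable scheme, the expected number of active items that are not safe is at most $(1-c)k$. Counting only the outcomes $\delta=0$ and $\delta=D$, we get
$$1-c\ \ge\ (1-p)(1-\alpha)+\frac p2(1-\beta)\ \ge\ \frac D{2k}\,\beta+\frac p2(1-\beta)\ \ge\ \frac p2 .$$
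The last step uses $D^3\ge k^2$. Finally, $p/2=k/(4D^2)\ge k^{-1/3}/16$. ∎

### Proof of (ii)

Let $h=\lfloor\frac13\log_2k\rfloor$, and let $D$ be the largest power of two with $4hD^2\le k$. Thus $D>\frac14\sqrt{k/h}$. For large $k$ we have $h\ge2$ and $D\ge2^h$. Define the integers
$$m_j=2^{2-j}D^2\ge D\quad(1\le j\le h),\qquad m_0=k-\sum_{j=1}^hm_j\ \ge\ k-4D^2\ \ge\ hD .$$

Let $\sigma_1,\dots,\sigma_h$ be independent uniform signs. Let $A_j$ be the event $\sigma_1=\dots=\sigma_j=+1$, with $A_0$ the sure event. The variables $\delta_j=D\sigma_j\mathbf 1_{A_{j-1}}$ have mean zero, are uncorrelated, and satisfy $\mathbb E\delta_j^2=2^{1-j}D^2=m_j/2$.

Construct blocks $1,\dots,h$ by Lemma 4, and add a block $0$ of $m_0$ items that are always active. Active items in block $j$ have value $2^j$, and inactive items have value $0$. These values are pairwise independent. The blocks arrive in the order $0,1,\dots,h$. The expected total value of all items is
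$$V=m_0+4hD^2\le2k .$$

*The optimum.* At most $k+D\sum_{j=1}^h\mathbf 1_{A_j}$ items are active. Since $m_0\ge hD$, any excess over $k$ can be discarded from block $0$. Hence
$$V\ \ge\ \mathrm{OPT}\ \ge\ V-D\sum_{j=1}^h2^{-j}\ \ge\ V-D .$$

*An online algorithm.* Let $\ell_j$ be the number of active items it rejects in block $j$. The later signs $\sigma_{j+1},\dots,\sigma_h$ are independent of $(\ell_j,\sigma_1,\dots,\sigma_j)$, and $\Pr[A_j]=2^{-j}$. Therefore
$$2^j\,\mathbb E\ell_j\ \ge\ \mathbb E[\ell_j\mid A_j]\ =\ \mathbb E[\ell_j\mid A_h].$$
On $A_h$ there are $k+hD$ active items, so $\sum_{j=0}^h\ell_j\ge hD$ on that event. Summing over $j$, the expected rejected value is at least $hD$, and the algorithm earns at most $V-hD$. Its competitive ratio is therefore at most
$$1-\frac{(h-1)D}{2k}=1-\Omega\Bigl(\sqrt{\frac{\log k}{k}}\Bigr).\qquad∎$$

Comparing with the rates quoted in Section 1, both problems are asymptotically harder under pairwise independence than under full independence.
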